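\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IB}{\mathbb B}
\newcommand{\IP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\GHI}{\mathcal{GHI}}
\newcommand{\GHN}{\mathcal{GHN}}
\newcommand{\GHM}{\mathcal{GHM}}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

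\begin{document}
\title[Steinhaus theorems in Polish groups]{Steinhaus theorems in Polish groups:\\ how far they extend and where they fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna showed that in a countable product of locally compact Abelian groups the sum of two non-Haar-null Borel sets is Haar-open. We prove that in every Abelian Polish group such a sum contains a translate of each sufficiently small countable compact set. Countability can be dropped in a class of groups that includes the above products, their closed subgroups and quotients, and nuclear Fr\'echet spaces. It cannot be dropped in general: every infinite-dimensional separable Banach space contains a closed non-Haar-null set $A$ such that $A+A$ is closed and Haar-meager. For non-Haar-meager sets the full sum theorem holds in all Abelian Polish groups. We also settle the open entries in the tables of Steinhaus properties compiled by these authors.
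\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Large subsets of a topological group tend to have much larger sums and differences. The model result is the theorem of Steinhaus and Weil: if Borel sets $A,B$ in a locally compact group have positive Haar measure, then $A+B$ has an interior point and zero is an interior point of $A-A$. The theorem of Piccard and Pettis says the same about non-meager Borel sets in a Polish group.

Without local compactness the role of null sets is taken by the Haar-null sets of Christensen \cite{Ch}, whose category counterparts are the Haar-meager sets of Darji \cite{D}. Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna \cite{BGJS} placed both notions in the framework of Haar-$\I$ sets and studied the Steinhaus properties of the resulting families. The difference part of the classical theorem holds for Haar-null \cite{Ch} and for Haar-meager \cite{J} sets. The sum part, read literally, fails in every Polish group that is not locally compact; see \cite{MZ} and \cite[Proposition 7.10]{BGJS}.

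A substitute was found in \cite{Ban} and \cite[Theorem 7.12]{BGJS}: in a countable product of locally compact groups, the sum of two non-Haar-null Borel sets is Haar-open. Here a set $S$ is \emph{Haar-open} if every point of every compact set $K$ has a neighborhood in $K$ that can be translated into $S$. Problems 7.19 and 7.20 of \cite{BGJS} ask whether this remains true in Banach spaces (at least in reflexive ones, and at least for $A+A$), and whether it is true for non-Haar-meager sets. In \cite{Ban} the first question is posed already for $\ell_2$, and the second for $\IR^\w$.

Following Ravasini \cite{Rav}, we call $S$ \emph{strongly compactivorous} if there is a neighborhood of zero all of whose compact subsets can be translated into $S$. Such sets are Haar-open. In Section~\ref{s:HM} we prove that in any Polish group the sum of two non-Haar-meager Borel sets is strongly compactivorous. For non-Haar-null Borel sets $A,B$ the picture is different, and it is the subject of Sections~\ref{s:HN}--\ref{s:Ban}.
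\begin{itemize}
\item In every Polish group, $A+B$ contains a translate of each countable compact subset of some neighborhood of zero (Theorem~\ref{t:count}).
\item In locally F\o lner groups, $A+B$ is strongly compactivorous (Theorem~\ref{t:LF}). These groups include all Polish groups covered by \cite[Theorem 7.12]{BGJS}, all non-Archimedean Polish groups, and all nuclear Fr\'echet spaces.
\item In every infinite-dimensional separable Banach space, $A+B$ can fail to be Haar-open, even if $A=B$ is closed (Theorem~\ref{t:Ban}). So countability cannot be removed from the first statement.
\end{itemize}

Sections~\ref{s:diff} and \ref{s:sigma} concern differences. Dodos \cite{Dod} proved that $A-A$ is non-meager whenever a Borel set $A$ is not generically Haar-null, and \cite[Corollary 15.11]{BGJS} extends this to generically Haar-$\I$ sets, and in particular to the null-finite sets of \cite{BJ}. Problems 10.8 and 16.19 of \cite{BGJS} ask whether $A-A$ must be a neighborhood of zero in the null-finite, generically Haar-null and generically Haar-meager cases. Problem 15.12 asks whether non-meagerness of $A-A$ persists, in locally compact groups, for $\sigma$-ideals generated by closed Haar-$\I$ sets. We answer these three problems negatively, and summarize the outcome in Section~\ref{s:table}.

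\section{Preliminaries}

Throughout, groups are Abelian and Banach spaces are real. A Polish group $X$ is equipped with a complete invariant metric. We write $\theta$ for the neutral element, $\|x\|$ for the distance from $x$ to $\theta$, and $\IB(r)=\{x\in X:\|x\|\le r\}$. By $P(S)$ and $\K(S)$ we denote the spaces of Borel probability measures on $S$ and of nonempty compact subsets of $S$. The product measure on $2^\w$ is $\lambda$.

A Borel set $A\subset X$ is \emph{Haar-null} if some $\mu\in P(X)$ vanishes on all translates of $A$. It is \emph{Haar-meager} if all translates of $A$ have meager preimages under some continuous map from a nonempty compact metrizable space to $X$. Both properties are preserved by countable unions \cite{Ch,D}.

We use the following terminology from \cite{BGJS}. Let $\I$ be a \emph{semi-ideal}, that is, a family closed under subsets, on a compact metrizable space $K$. A set $A\subset X$ is \emph{Haar-$\I$} if some $f\in C(K,X)$ satisfies $f^{-1}(A+x)\in\I$ for all $x\in X$, and \emph{generically Haar-$\I$} if comeager many $f$ do so. The subsets of Borel sets with these properties form the families $\HI$ and $\GHI$. The ideals $\N$ and $\M$ of null and meager subsets of $2^\w$ give the families $\GHN$ and $\GHM$. The ideal of countable subsets of $2^\w$ gives the \emph{Haar-countable} sets, and the ideal of finite subsets of $\w+1$ gives the \emph{null-finite} sets, which form the family $\NF$.

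A family $\F$ has the (\emph{weak}) \emph{Steinhaus property} if $A-A$ is a neighborhood of $\theta$ (is non-meager) for each Borel set $A\notin\F$. The $\sigma$-ideal generated by the closed members of $\F$ is $\sigma\overline\F$.

Every Borel set $A\subset X$ carries a complete separable metric $d_A$ whose topology is finer than the subspace topology and has the same Borel sets \cite[13.1]{K}. Thus a $d_A$-Cauchy sequence converges in $X$ to a point of $A$.

\begin{lemma}\label{l:shrink}
Let $A,T\subset X$ be Borel, let $J$ be a finite set with $T+J\subset A$, and let $\e>0$. If $T$ is not Haar-null (not Haar-meager), then it has a Borel subset $T'$ with the same property such that each set $T'+j$, $j\in J$, has $d_A$-diameter at most $\e$.
\end{lemma}

\begin{proof}
Cover $A$ by countably many Borel sets of $d_A$-diameter at most $\e$. This yields a countable cover of $T$ by Borel sets satisfying the diameter condition, and they cannot all be Haar-null (Haar-meager).
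\end{proof}

\begin{lemma}\label{l:expand}
Let $0<r_n\le 2^{-n}$ for $n\in\w$, and let $K\subset\IB(r_0)$ be compact. There are finite sets $F_n$ with $\theta\in F_n\subset \IB(r_n)$ such that each $y\in K$ equals $\sum_n y_n$ for some $y_n\in F_n$. The set $F_n$ can be chosen knowing only $K$ and $r_0,\dots,r_{n+1}$.
\end{lemma}

\begin{proof}
Put $K_0=K$. Given a compact set $K_n\subset\IB(r_n)$, choose $F_n$ with $K_n\subset F_n+\IB(r_{n+1})$ and put $K_{n+1}=(K_n-F_n)\cap\IB(r_{n+1})$. Then $K_n\subset F_n+K_{n+1}$, and the expansion is obtained by iteration.
\end{proof}

The next lemma is a form of the minimax theorem.

\begin{lemma}\label{l:minimax}
Let $\U$ be a family of clopen subsets of a nonempty compact metrizable space $K$, and let $c\in\IR$. Suppose that for each $\mu\in P(K)$ some $U\in\U$ has $\mu(U)>c$. Then there is a random set $U\in\U$, taking finitely many values, such that $\IP(y\in U)>c$ for all $y\in K$.
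\end{lemma}

\begin{proof}
Otherwise the convex hull of the indicators of members of $\U$ misses the open convex set $\{g\in C(K):\min g>c\}$. Take a nonzero functional that separates them and is bounded below on the latter set. It is positive, and after normalization it is a measure $\mu\in P(K)$ with $\mu(U)\le c$ for all $U\in\U$.
\end{proof}

\section{Sums of non-Haar-meager sets}\label{s:HM}

In this section we answer \cite[Problem 7.20]{BGJS} affirmatively.

\begin{theorem}\label{t:HM}
If Borel subsets $A,B$ of a Polish group $X$ are not Haar-meager, then $A+B$ is strongly compactivorous and hence Haar-open.
\end{theorem}

We need a lemma, proved by the summation device used in \cite{J} and \cite[Theorem 7.2]{BGJS}.

\begin{lemma}\label{l:HM}
If a Borel set $T\subset X$ is not Haar-meager, then there is $r>0$ such that $\bigcap_{y\in F}(T-y)$ is not Haar-meager for any finite set $F$ with $\theta\in F\subset\IB(r)$.
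\end{lemma}

\begin{proof}
Otherwise there are finite sets $F_n$ with $\theta\in F_n\subset \IB(2^{-n})$ for which the sets $T_n=\bigcap_{y\in F_n}(T-y)$ are Haar-meager. Then $T'=T\setminus\bigcup_nT_n$ is not Haar-meager. So for some $x\in X$ the Borel set
$$E=\Big\{(y_n)\in\prod_{n\in\w}F_n:x+\sum_{n\in\w}y_n\in T'\Big\}$$
is non-meager, and hence comeager in a cylinder determined by the coordinates below some $n$. The finitely many permutations of $F_n$ act on this cylinder by homeomorphisms. Therefore some point of the cylinder stays in $E$ however its coordinate with index $n$ is changed. This gives $z\in X$ with $z+F_n\subset T'$. But then $z\in T'\cap T_n=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:HM}]
We give the even terms of an expansion to $A$ and the odd terms to $B$, as in the decomposition of a real number into two Liouville numbers \cite{Er}.

We construct non-Haar-meager Borel sets $T_n$, starting with $T_0=A$ and $T_1=B$. Once $T_n$ is known, let $r_n\le2^{-n}$ be given by Lemma~\ref{l:HM} for $T_n$. Fix a compact set $K\subset\IB(r_0)$. When $T_0,\dots,T_{n+1}$ are known, Lemma~\ref{l:expand} provides $F_n$, and we choose a non-Haar-meager Borel set
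$$T_{n+2}\subset\bigcap_{y\in F_n}(T_n-y).$$
For each $s\in F_n+F_{n-2}+\cdots$ the set $T_{n+2}+s$ lies in $A$ if $n$ is even, and in $B$ if $n$ is odd. By Lemma~\ref{l:shrink} we may require that its diameter in $d_A$, respectively $d_B$, be at most $2^{-n}$.

Pick $a_k\in T_{2k+2}$. For any $(y_n)\in\prod_nF_n$ the sets $T_{2k+2}+y_0+y_2+\dots+y_{2k}$ decrease and their $d_A$-diameters tend to zero. Hence the points $a_k+y_0+y_2+\dots+y_{2k}$ converge to a point of $A$. Taking all $y_n=\theta$, we see that $a=\lim_k a_k$ exists. Thus $a+\sum_ky_{2k}\in A$ for all $(y_n)\in\prod_nF_n$. Likewise there is $b$ with $b+\sum_ky_{2k+1}\in B$ for all such sequences. Consequently $a+b+K\subset A+B$.
\end{proof}

\section{Sums of non-Haar-null sets in arbitrary Polish groups}\label{s:HN}

\begin{theorem}\label{t:count}
If Borel subsets $A,B$ of a Polish group $X$ are not Haar-null, then there is $\delta>0$ such that $A+B$ contains a translate of every countable compact set $K\subset\IB(\delta)$.
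\end{theorem}

For $\e\in(0,1)$, call a number $r>0$ an \emph{$\e$-radius} of a Borel set $T$ if for every $\mu\in P(\IB(r))$ the Borel set $\{u\in T:\mu(T-u)>1-\e\}$ is not Haar-null. Any smaller positive number is then an $\e$-radius as well. The following lemma refines a convolution argument of Matou\v skov\'a \cite{Mat}.

\begin{lemma}\label{l:radius}
A Borel set $T\subset X$ that is not Haar-null has an $\e$-radius for each $\e\in(0,1)$.
\end{lemma}

\begin{proof}
Otherwise there are $\mu_n\in P(\IB(2^{-n}))$ for which the sets $T_n=\{u\in T:\mu_n(T-u)>1-\e\}$ are Haar-null. Put $T'=T\setminus\bigcup_nT_n$, and let $\mu'_n$ be the average of $\mu_n$ and the Dirac measure at $\theta$. Considering separately $u\in T'$ and $u\notin T'$, we get $\mu'_n(T'-u)\le1-\e/2$ for all $u\in X$.

Take independent random points $\xi_n$ with laws $\mu'_n$. Fix $x\in X$ and let $E$ be the event $x+\sum_n\xi_n\in T'$. Conditionally on all $\xi_k$ with $k\ne n$, it has probability at most $1-\e/2$. Hence $\IP(E\mid\xi_0,\dots,\xi_{n-1})\le1-\e/2$ for all $n$, and L\'evy's zero-one law gives $\IP(E)=0$. So $T'$ is Haar-null, and then so is $T$, a contradiction.
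\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $r$ be a $\frac12$-radius of $-A$. Replacing $B$ by a translate of a suitable Borel subset, we may assume that $B\subset\IB(r)$. Put $\e_n=2^{-n-3}$, let $\delta$ be an $\e_0$-radius of $B$, and let $K=\{y_n\}_{n\in\w}\subset\IB(\delta)$ be compact. It is enough to find $\nu\in P(B)$ with
\begin{equation}\label{eq:nu}
\nu(B-y)>\tfrac12\quad\text{for all }y\in K.
\end{equation}
Indeed, some $x$ then satisfies $\nu(x-A)>\frac12$. So $x-A$ meets every $B-y$ with $y\in K$, which means that $x+K\subset A+B$.

An \emph{$n$-state} is a triple $(T,J,W)$ in which $T$ is a non-Haar-null Borel set, $J\ni\theta$ is a finite set with $T+J\subset B$, and $W$ is a clopen subset of $K$ with $W\subset J+\IB(s)$ for some $\e_n$-radius $s$ of $T$. For instance, $(B,\{\theta\},K)$ is a $0$-state.

\begin{claim}\label{cl:state}
For every $n$-state $(T,J,W)$ there is a random $(n+1)$-state $(T',J',W')$, taking finitely many values, such that
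\begin{enumerate}
\item[\textup{a)}] $T'\subset T$, $J\subset J'$, and each $T'+j$ with $j\in J'$ has $d_B$-diameter at most $2^{-n}$;
\item[\textup{b)}] $\IP(y\in W')\ge1-2\e_n$ for every $y\in W$;
\item[\textup{c)}] $\IP(y_n\in J')\ge1-\e_n$ if $y_n\in W$.
\end{enumerate}
\end{claim}

\begin{proof}
If $W=\emptyset$, use Lemma~\ref{l:shrink} with $J'=J$ and $W'=\emptyset$. Otherwise let $\F$ be the family of nonempty finite sets $F$ with $W\cap\{y_n\}\subset F\subset W$.

Fix $F\in\F$. For $f\in F$ choose $j_f\in J$ with $\|f-j_f\|\le s$, and for $E\subset F$ put $T_E=T\cap\bigcap_{f\in E}(B-f)$. Let $\mu\in P(F)$. Since $s$ is an $\e_n$-radius of $T$, the set
$$\big\{u\in T:\mu(\{f\in F:u+f-j_f\in T\})>1-\e_n\big\}$$
is not Haar-null. As $T+j_f\subset B$, it is covered by the finitely many sets $T_E$ with $\mu(E)>1-\e_n$, so one of these is not Haar-null. Lemma~\ref{l:minimax} now gives a random set $E_F\subset F$ such that $T_{E_F}$ is never Haar-null and $\IP(f\in E_F)>1-\e_n$ for all $f\in F$.

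For each value $E$ of $E_F$, use Lemma~\ref{l:shrink} to find a non-Haar-null Borel set $T'_E\subset T_E$ satisfying a) with $J'=J\cup E$. Let $s_F$ be a common $\e_{n+1}$-radius of these finitely many sets. Being countable, $K$ is zero-dimensional. So each $f\in F$ has a clopen neighborhood $U_{F,f}$ in $K$ contained in $f+\IB(s_F)$. Put $U_F=\bigcup_{f\in F}U_{F,f}$.

Since $W$ is countable, for each $\mu\in P(W)$ there is $F\in\F$ with $\mu(U_F\cap W)\ge\mu(F)>1-\e_n$. A second application of Lemma~\ref{l:minimax} gives a random $F\in\F$ with finitely many values such that $\IP(y\in U_F)>1-\e_n$ for all $y\in W$. Draw this $F$, then draw $E$ according to the law of $E_F$, and put
$$T'=T'_E,\qquad J'=J\cup E,\qquad W'=\bigcup_{f\in E}U_{F,f}.$$
If $y\in U_{F,f}$, then $y\in W'$ whenever $f\in E$. This proves b). If $y_n\in W$, then always $y_n\in F$, which proves c).
\end{proof}

Starting from $(B,\{\theta\},K)$ and iterating Claim~\ref{cl:state}, we obtain a random sequence of states $(T_n,J_n,W_n)$. Fix a point in the first component of each state that can occur, and let $u_n\in T_n$ be the resulting random point. By a), for every $j\in\bigcup_nJ_n$ a tail of the sequence $(u_n+j)$ is $d_B$-Cauchy. Hence $u=\lim_nu_n$ exists and $u+\bigcup_nJ_n\subset B$. In particular $u\in B$. By b) and c),
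$$\IP(u+y_n\in B)\ge\IP(y_n\in J_{n+1})\ge1-\sum_{k\le n}2\e_k>\tfrac12.$$
So the law $\nu$ of $u$ satisfies \eqref{eq:nu}.
\end{proof}

\section{Locally F\o lner groups}\label{s:LF}

A measure $\nu\in P(X)$ is \emph{$(F,\e)$-invariant} if $|\nu(E+y)-\nu(E)|\le\e$ for all $y\in F$ and all Borel sets $E$. Since discrete Abelian groups are amenable, every finite set $F$ in any group admits a finitely supported $(F,\e)$-invariant measure. We ask that for small $F$ an almost invariant measure can be found near zero.

\begin{definition}
A Polish group $X$ is \emph{locally F\o lner} if for every $\e>0$ and every open neighborhood $U$ of $\theta$ there is a neighborhood $V$ of $\theta$ such that each finite set $F\subset V$ admits an $(F,\e)$-invariant measure $\nu$ with $\nu(U)=1$.
\end{definition}

\begin{theorem}\label{t:LF}
If Borel subsets $A,B$ of a locally F\o lner Polish group are not Haar-null, then $A+B$ is strongly compactivorous and hence Haar-open.
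\end{theorem}

\begin{proof}
Let $r$ be a $\frac14$-radius of both $A$ and $-B$. Choose positive $r_n\le2^{-n}$ such that each finite $F\subset\IB(r_n)$ admits an $(F,2^{-n-2})$-invariant measure on $\IB(2^{-n-1}r)$. Given a compact set $K\subset\IB(r_0)$, take the sets $F_n$ from Lemma~\ref{l:expand} and the corresponding measures $\nu_n$. Let $\xi_n$ be independent with laws $\nu_n$, and let $\nu\in P(\IB(r))$ be the law of $\sum_n\xi_n$.

Let $y=\sum_ny_n$ with $y_n\in F_n$. Coupling coordinate by coordinate shows that the laws of the sequences $(\xi_n)$ and $(\xi_n+y_n)$ differ by at most $\sum_n2^{-n-2}=\frac12$ on each Borel set. So $\nu$ is $(K,\frac12)$-invariant. Choose $a,b$ with $\nu(A-a)>\frac34$ and $\nu(b-B)>\frac34$. For $y\in K$ we have $\nu(b+y-B)>\frac14$, so $b+y-B$ meets $A-a$. Thus $a+b+K\subset A+B$.
\end{proof}

\begin{proposition}
The class of locally F\o lner Polish groups
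\begin{enumerate}
\item[\textup{1)}] contains all locally compact Polish groups;
\item[\textup{2)}] is closed under countable products, closed subgroups, and quotients by closed subgroups;
\item[\textup{3)}] contains all non-Archimedean Polish groups;
\item[\textup{4)}] contains all nuclear Fr\'echet spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Normalize the Haar measure on a compact neighborhood of $\theta$ inside $U$, and use the continuity of translation in $L_1$.
\smallskip

2. In a product we may assume that $U=\prod_{k<n}U_k\times\prod_{k\ge n}X_k$. Choose $V_k$ for $U_k$ and $\frac\e{n+1}$, and let $V=\prod_{k<n}V_k\times\prod_{k\ge n}X_k$. For a finite $F\subset V$ take the product of $n+1$ measures that are $\frac\e{n+1}$-invariant under the projections of $F$: one on each $U_k$, and a finitely supported one on $\prod_{k\ge n}X_k$.

Let $H$ be a closed subgroup of $X$. The quotient map is open, so almost invariant measures on $X/H$ are obtained by lifting $F$ and pushing forward. To treat $H$ itself, fix an open set $U\ni\theta$ in $X$, a dense sequence $(h_k)$ in $H$, and a Borel section $s_0:X/H\to X$ \cite[12.17]{K}. If a coset $c$ meets $U$, let $s(c)$ be the first of the points $s_0(c)+h_k$ that lies in $U$. Otherwise let $s(c)=s_0(c)$. The Borel map $\pi:X\to H$, $\pi(x)=x-s(x+H)$, commutes with translations by elements of $H$, and $\pi(U)\subset U-U$. So for $F\subset H$ it sends $(F,\e)$-invariant measures on $U$ to $(F,\e)$-invariant measures on $H\cap(U-U)$.
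\smallskip

3. Such a group is a closed subgroup of a countable product of countable discrete groups.
\smallskip

4. Let $\e<1$. By nuclearity there are continuous Hilbertian seminorms $p\le q$ such that $\{p\le1\}\subset U$ and $\sum_ip(e_i)^2\le1$ for every finite $q$-orthonormal system $(e_i)$. Let $F\subset\{q\le\e^2\}$ be finite. Write its span as $E_0\oplus E_1$, where $q$ vanishes on $E_0$ and $E_1$ has a $q$-orthonormal basis $(e_i)$. Let $\gamma$ be the law of $\e\sum_ig_ie_i$, where the $g_i$ are independent standard Gaussian variables. Then $\gamma(\{p>1\})\le\e^2$, and translation by $y\in E_1$ changes $\gamma$ by at most $q(y)/\e$ on each Borel set. Convolve $\gamma$ with a measure on $E_0$ that is $\e$-invariant under the $E_0$-components of $F$, and condition the result on $U$. We obtain an $(F,4\e)$-invariant measure on $U$.
\end{proof}

\section{A counterexample in Banach spaces}\label{s:Ban}

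In this section we answer \cite[Problem 7.19]{BGJS} negatively, in all of its variants.

\begin{theorem}\label{t:Ban}
Every infinite-dimensional separable Banach space $X$ contains a closed set $A$ such that
\begin{enumerate}
\item[\textup{1)}] $A$ is not Haar-null;
\item[\textup{2)}] $A+A$ is closed, Haar-meager and not Haar-open.
\end{enumerate}
\end{theorem}

We shall embed the branches $\sigma$ of a tree into $X$ as vectors $y_\sigma$, so that $\sigma$ can usually be read off from a perturbation of $y_\sigma$. The set $A$ will be a union of translated compact pieces. In an equation $x+y_\sigma=a+b$ with $a,b\in A$, the point $x$ will determine the piece containing one summand and confine the other summand to a compact family of pieces. Too few branches can be read off from such a family.

Both lemmas below use the following observation of Mazur.
\begin{itemize}
\item[(M)] If $G$ is a finite-dimensional subspace of a normed space, then some closed subspace $W$ of finite codimension satisfies $\|w\|\le3\|w+g\|$ for all $w\in W$ and $g\in G$.
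\end{itemize}
Indeed, choose finitely many norm-one functionals $\varphi$ with $\max_\varphi|\varphi(g)|\ge\frac12\|g\|$ on $G$, and let $W$ be their common kernel. Then $\|g\|\le2\|w+g\|$.

\begin{lemma}\label{l:bio}
Let $Q$ be a finite set. There are biorthogonal families $e_s\in X$ and $e_s^*\in X^*$, indexed by $s\in Q^{<\w}$, such that
\begin{enumerate}
\item[\textup{1)}] $\|e_s\|\le7$ for all $s$;
\item[\textup{2)}] $\sum_{s\in Q^n}e_s^*(x)^2\le\|x\|^2$ for all $x\in X$ and $n\in\w$;
\item[\textup{3)}] the subspace $Y=\bigcap_s\ker e_s^*$ is infinite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
At step $n$ we add $m=|Q|^n+1$ pairs to a finite biorthogonal system. Let $G\subset X^*$ be the span of the functionals already chosen. Take $W\subset X^*$ from (M), and decrease it so that it annihilates the vectors already chosen. It still has finite codimension. By Dvoretzky's theorem \cite{Dv}, every infinite-dimensional Banach space, and in particular $W$, contains $w_1,\dots,w_m$ with
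$$\tfrac12\|c\|_2\le\Big\|\sum_ic_iw_i\Big\|\le\|c\|_2\quad\text{for all }c\in\IR^m.$$
The upper estimate gives $\sum_iw_i(x)^2\le\|x\|^2$. On the finite-dimensional space $G'=G\oplus\operatorname{span}\{w_i\}$, the functional $g+\sum_ic_iw_i\mapsto c_j$ has norm at most $6$. The dual of $G'$ is isometric to the quotient of $X$ by the preannihilator of $G'$. So this functional is the evaluation at some $v_j\in X$ with $\|v_j\|\le7$. Add the pairs $(v_j,w_j)$ to the system and index all but one of them by $Q^n$. The vectors left without an index are linearly independent and lie in $Y$.
\end{proof}

Translating compact sets apart is a known technique; see \cite{Sol}, \cite{MZ}, \cite{EV} and \cite[Theorem 6.1]{BGJS}. We need a version that controls sums of two pieces.

\begin{lemma}\label{l:apart}
Let $Y$ be an infinite-dimensional closed subspace of $X$, let $K\in\K(X)$, and let $\alpha\mapsto L_\alpha$ be a continuous map from $\w^\w$ to $\K(X)$. There is a continuous map $t:\w^\w\to Y$ such that the sets $A_\alpha=L_\alpha+t(\alpha)$ and
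$$\Pi(C)=\{(\alpha,\beta)\in\w^\w\times\w^\w:(A_\alpha+A_\beta)\cap C\ne\emptyset\},\qquad C\subset X,$$
have the following properties:
\begin{enumerate}
\item[\textup{1)}] $\Pi(C)$ has compact closure for each compact set $C\subset X$;
\item[\textup{2)}] for each $x\in X$ some $\alpha\in\w^\w$ occurs in every pair from $\Pi(x+K)$;
\item[\textup{3)}] the sets $A=\bigcup_\alpha A_\alpha$ and $A+A$ are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_n=100^{-n}$. Choose partitions $\U_n$ of $\w^\w$ into cylinders of length at least $n$, each refining the previous one, such that on each member of $\U_n$ the set $L_\alpha$ varies by at most $\delta_n/2$ in the Hausdorff metric. List the pairs $(n,U)$ with $U\in\U_n$, without repetition, as $(n_i,U_i)_{i\ge1}$. Let $i_n(\alpha)$ be the index of the pair $(n,U)$ with $\alpha\in U$. Each pair has finitely many ancestors, so the list can be arranged to satisfy $i_0(\alpha)<i_1(\alpha)<\cdots$ for all $\alpha$.

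Let $E_0=\{\theta\}$. Given $E_{i-1}$, choose a finite-dimensional subspace $G_i\supset E_{i-1}$ such that
$$K\cup\bigcup_{\alpha\in U_i}L_\alpha\subset G_i+\IB(\delta_{n_i}).$$
By (M) there is $t_i\in Y$ with $\|t_i\|=30\delta_{n_i}$ and $\dist(t_i,G_i)\ge10\delta_{n_i}$. Put $E_i=G_i+\IR t_i$. Finally, let $t(\alpha)=\sum_nt_{i_n(\alpha)}$. This map is a uniform limit of locally constant maps, and $\sum_{k>n}\|t_{i_k(\alpha)}\|<\delta_n/3$.

Write $h_n(\alpha,\beta)=\max\{i_n(\alpha),i_n(\beta)\}$. If $z\in A_\alpha+A_\beta$ and $i=h_n(\alpha,\beta)$, then $z$ lies within $3\delta_n$ of $G_i+t_i$ or of $G_i+2t_i$. Hence
$$\dist(z,E_i)\le3\delta_n\quad\text{and}\quad\dist(z,G_i)\ge7\delta_n.$$
If also $z'\in A_{\alpha'}+A_{\beta'}$ and $i'=h_n(\alpha',\beta')<i$, then $E_{i'}\subset G_i$, and therefore
\begin{equation}\label{eq:sep}
\dist(z-z',G_i)\ge4\delta_n.
\end{equation}

1. By \eqref{eq:sep}, points belonging to different values of $h_n$ are at distance at least $4\delta_n$. So each $h_n$ is bounded on $\Pi(C)$. Thus for every $n$ the members of the pairs in $\Pi(C)$ lie in finitely many cylinders from $\U_n$, which gives relative compactness.
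\smallskip

2. If $n_i=n$, then $K-K\subset G_i+\IB(2\delta_n)$. So \eqref{eq:sep} shows that each $h_n$ is constant on $\Pi(x+K)$. We may assume that this set contains a pair $(\alpha,\beta)$ and, by symmetry, that $h_n(\alpha,\beta)=i_n(\alpha)$ for infinitely many $n$. Every pair in $\Pi(x+K)$ then has a member $\gamma$ with $i_n(\gamma)=i_n(\alpha)$ for infinitely many $n$. This forces $\gamma=\alpha$.
\smallskip

3. Let $C$ be compact. By 1) there is a compact set $\Lambda\subset\w^\w$ with $\Pi(C\cup2C)\subset\Lambda\times\Lambda$. The set $A'=\bigcup_{\alpha\in\Lambda}A_\alpha$ is compact, $A\cap C=A'\cap C$, and $(A+A)\cap C=(A'+A')\cap C$. So $A$ and $A+A$ meet every compact set in a closed set, and hence are closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Ban}]
Identify $n$ with $\{0,\dots,n-1\}$ and put $Q=5\times5\times2$. A finite or infinite sequence $s$ of elements of $Q$ has three component sequences $s^1,s^2,s^3$. Take $e_s$, $e_s^*$ and $Y$ from Lemma~\ref{l:bio}, and put
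$$c_s(x)=2^{|s|}e_s^*(x),\qquad y_\sigma=\sum_{n\in\w}2^{-n}e_{\sigma|n},\qquad K=\{y_\sigma:\sigma\in Q^\w\}.$$
Then $c_s(y_\sigma)=1$ if $s\subset\sigma$, and $c_s(y_\sigma)=0$ otherwise. So $\sigma\mapsto y_\sigma$ is a homeomorphism of $Q^\w$ onto $K$.

Call a node $s\in Q^{<\w}$ \emph{quiet} for $x\in X$ if $|c_{s\cat q}(x)|\le\frac15$ for all $q\in Q$. For $i\in\{1,2\}$, $\tau\in5^\w$ and $m\in\w$ let
$$H^i(\tau,m)=\{x\in X:\text{each $s$ with $|s|\ge m$ and $s^i\subset\tau$ is quiet for $x$}\}.$$
These sets increase with $m$, and the relation $x\in H^i(\tau,m)$ is closed in $(x,\tau)$. We give $5^\w$ its uniform product measure.

\begin{claim}\label{cl:quiet}
For all $x\in X$ and $i\in\{1,2\}$, almost every $\tau$ satisfies $x\in\bigcup_mH^i(\tau,m)$.
\end{claim}

\begin{proof}
By Lemma~\ref{l:bio}(2), at most $25\cdot4^{n+1}\|x\|^2$ nodes of length $n$ are not quiet for $x$. The probability that one of them satisfies $s^i\subset\tau$ is at most $100(4/5)^n\|x\|^2$. Apply the Borel--Cantelli lemma.
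\end{proof}

For $s\in Q^{<\w}$ and $x\in X$ define a branch $g_s(x)\in Q^\w$ extending $s$ as follows. Start at $s$, and from each node $v$ pass to the child $v\cat q$ with the largest value of $c_{v\cat q}(x)$, breaking ties by a fixed order of $Q$. The maps $g_s:X\to Q^\w$ are Borel and invariant under translations by elements of $Y$.

\begin{claim}\label{cl:decode}
If $a\in H^1(\sigma^1,m)$ and $x\in H^2(\sigma^2,m)$, then $g_{\sigma|m}(x+y_\sigma-a)=\sigma$.
\end{claim}

\begin{proof}
For $n\ge m$ the node $\sigma|n$ is quiet for both $a$ and $x$. So the coefficient of $x+y_\sigma-a$ is at least $\frac35$ at the child $\sigma|(n+1)$, and at most $\frac25$ at the other children.
\end{proof}

Let $R$ be the set of all $\sigma\in Q^\w$ such that $\sigma^3$ takes the value $1$ infinitely often. By \cite[13.1, 13.3]{K}, the norm topology can be refined to a Polish topology with the same Borel sets in which every $g_s$ is continuous and every $g_s^{-1}(R)$ is closed. Denote $X$ with this topology by $Z$. Call $L\in\K(Z)$ \emph{admissible} if the set
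$$\{\tau\in5^\w:L\subset H^1(\tau,m)\text{ for some }m\}$$
is dense in $5^\w$.

\begin{claim}\label{cl:adm}
The admissible sets form a Borel subset of $\K(Z)$, and every $\mu\in P(X)$ gives positive measure to one of them.
\end{claim}

\begin{proof}
For $w\in5^{<\w}$ and $m\in\w$, the set of all $L$ such that $L\subset H^1(\tau,m)$ for some $\tau\supset w$ is closed, being the projection of a closed set along a compact space. This proves the first assertion.

By Claim~\ref{cl:quiet} and Fubini's theorem, $\mu(\bigcup_mH^1(\tau,m))=1$ for almost every $\tau$. Choose a dense sequence $(\tau_k)_{k\in\w}$ of such points, and numbers $m_k$ with $\mu(H^1(\tau_k,m_k))>1-2^{-k-2}$. The Borel set $\bigcap_kH^1(\tau_k,m_k)$ has positive measure. Since $\mu$ is a Radon measure on $Z$, this set contains some $L\in\K(Z)$ of positive measure, and $L$ is admissible.
\end{proof}

A nonempty Borel set is a continuous image of $\w^\w$. So the admissible sets are exactly the values of a continuous map $\alpha\mapsto L_\alpha$ from $\w^\w$ to $\K(Z)$. This map is also continuous into $\K(X)$. Apply Lemma~\ref{l:apart} to obtain $t$ and $A$. The sets $A$ and $A+A$ are closed. By Claim~\ref{cl:adm}, the set $A$ is not Haar-null, because it contains a translate of each admissible set.

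It remains to show that for each $x\in X$ the closed set $\{\sigma:x+y_\sigma\in A+A\}$ has empty interior in $Q^\w$. The compact set $K$ then witnesses that $A+A$ is Haar-meager and not Haar-open. So fix $x\in X$ and $v\in Q^{<\w}$.

Take $\alpha$ from Lemma~\ref{l:apart}(2), and a nonempty compact set $\Lambda\subset\w^\w$ with $\Pi(x+K)\subset\Lambda\times\Lambda$. The set $L=\bigcup_{\beta\in\Lambda}L_\beta$ is compact in $Z$. Hence
$$R_0=\bigcup_{s\in Q^{<\w}}g_s\big(L\cap g_s^{-1}(R)\big)$$
is a $\sigma$-compact subset of $R$. By the admissibility of $L_\alpha$ and Claim~\ref{cl:quiet}, there are $\tau\supset v^1$, $\tau'\supset v^2$ and $m$ with $L_\alpha\subset H^1(\tau,m)$ and $x\in H^2(\tau',m)$. The set
$$\{\sigma\in R:\sigma\supset v,\ \sigma^1=\tau,\ \sigma^2=\tau'\}$$
is closed in $R$ and homeomorphic to $\w^\w$, which is not $\sigma$-compact. So it contains a point $\sigma\notin R_0$.

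Suppose that $x+y_\sigma\in A+A$. By the choice of $\alpha$ and $\Lambda$,
$$x+y_\sigma=a+t(\alpha)+b+t(\beta)\quad\text{for some }a\in L_\alpha,\ \beta\in\Lambda,\ b\in L_\beta.$$
Since $t(\alpha)+t(\beta)\in Y$, Claim~\ref{cl:decode} gives $g_{\sigma|m}(b)=g_{\sigma|m}(x+y_\sigma-a)=\sigma$. As $b\in L$ and $\sigma\in R$, we get $\sigma\in R_0$, a contradiction. Thus $v$ has an extension $\sigma$ with $x+y_\sigma\notin A+A$.
\end{proof}

Together with the classical Steinhaus theorem this gives a characterization.

\begin{corollary}
For a separable Banach space $X$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{1)}] $X$ is finite-dimensional;
\item[\textup{2)}] $A+B$ is Haar-open for all non-Haar-null Borel sets $A,B\subset X$;
\item[\textup{3)}] $A+A$ is Haar-open for every non-Haar-null closed set $A\subset X$.
\end{enumerate}
\end{corollary}

We have not obtained such a characterization among all Polish groups, and we do not claim that the local F\o lner condition is necessary.

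\begin{problem}
In which Polish groups is the sum of any two non-Haar-null Borel sets Haar-open?
\end{problem}

\section{Null-finite and generically Haar-$\I$ sets}\label{s:diff}

In this section we answer Problems 10.8 and 16.19 of \cite{BGJS}.

\begin{theorem}\label{t:NF}
Every non-discrete Polish group $X$ contains a Borel set $A$ such that
\begin{enumerate}
\item[\textup{1)}] $A-A$ has empty interior;
\item[\textup{2)}] every infinite subset of $X$ has infinite intersection with some translate of $A$;
\item[\textup{3)}] for comeager many $f\in C(2^\w,X)$ there is $x\in X$ with $\lambda(f^{-1}(A+x))=1$.
\end{enumerate}
Consequently, neither $\NF$ nor $\GHN$ has the Steinhaus property on $X$.
\end{theorem}

In a locally compact group there is no room to move uncountably many sets far apart. Instead we label each set by the scales at which its translate passes close to fixed nets. Steering finitely many points at each scale is an idea familiar from Erd\H os and Kakutani \cite{EK}. The notation introduced here is used again in Section~\ref{s:sigma}.

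\begin{lemma}\label{l:nets}
There are numbers $r_j>0$, countable sets $N_j\subset X$ and sets $F_j\subset\IB(r_j)$, $j\ge1$, such that
\begin{enumerate}
\item[\textup{1)}] $r_{j+1}\le r_j/28$ and $X=N_j+\IB(r_j)$;
\item[\textup{2)}] $|F_j|=2^j$, and for each $x\in X$ at most one $u\in F_j$ satisfies $\dist(x+u,N_j)<7r_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_1=1$. Given $r_j$, let $N_j$ be a maximal set with mutual distances greater than $r_j$, and let $F_j$ consist of $2^j$ points of $\IB(r_j/4)$. Choose $r_{j+1}\le r_j/28$ so that distinct points of $F_j$ are at distance at least $14r_{j+1}$. Suppose that $u,u'\in F_j$ and $p,p'\in N_j$ satisfy $\|x+u-p\|<7r_{j+1}$ and $\|x+u'-p'\|<7r_{j+1}$. Then $\|p-p'\|<r_j$, so $p=p'$. Hence $\|u-u'\|<14r_{j+1}$, so $u=u'$.
\end{proof}

Our translations will be limits $t=\lim_js_j$ with $\|s_j-s_{j-1}\|\le r_j$. Then $\|t-s_j\|\le2r_{j+1}$. So whenever $\|y-z\|\le r_{j+1}$, we have
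\begin{equation}\label{eq:steer}
\begin{aligned}
z+s_j\in N_j&\ \Longrightarrow\ \dist(y+t,N_j)\le3r_{j+1},\\
\dist(z+s_j,N_j)\ge7r_{j+1}&\ \Longrightarrow\ \dist(y+t,N_j)\ge4r_{j+1}.
\end{aligned}
\end{equation}

For $\alpha\in2^\w$ put $j_n(\alpha)=2^n+\sum_{i<n}\alpha(i)2^i\in[2^n,2^{n+1})$ and $I_\alpha=\{j_n(\alpha):n\in\w\}$. If $\alpha\ne\beta$, then $I_\alpha\cap I_\beta$ is finite. Let $J(x)=\{j:\dist(x,N_j)\le3r_{j+1}\}$ and
$$T_\alpha=\{x\in X:J(x)\text{ is infinite and }J(x)\setminus I_\alpha\text{ is finite}\}.$$
The sets $T_\alpha$ are pairwise disjoint, and the relation $x\in T_\alpha$ is Borel. Fix a dense sequence $(z_n)_{n\in\w}$ in $X$ with $z_0=\theta$. Since $X$ has no isolated points, all its tails are dense. Hence
$$G=\{y\in X:\|y-z_n\|<r_{2^{n+1}}\text{ for infinitely many }n\}$$
is a dense $G_\delta$-set.

\begin{lemma}\label{l:label}
There is a Borel map $t:2^\w\times P(X)\to X$ such that $\nu(T_\alpha-t(\alpha,\nu))=1$ whenever $\nu(G)=1$.
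\end{lemma}

\begin{proof}
Fix enumerations of the sets $N_j$ and $F_j$, and put $s_0=\theta$. If $j=j_n(\alpha)$, let $z_n+s_j$ be the first point of $N_j$ within $r_j$ of $z_n+s_{j-1}$. If $j\notin I_\alpha$, consider the $2^j$ disjoint sets
$$\{y:\dist(y+s_{j-1}+u,N_j)<7r_{j+1}\},\qquad u\in F_j.$$
Take the first $u$ whose set has $\nu$-measure at most $2^{-j}$, and put $s_j=s_{j-1}+u$. Each $s_j$ is a Borel function of $(\alpha,\nu)$, and so is $t=\lim_js_j$.

By the first line of \eqref{eq:steer}, the set $J(y+t)$ is infinite for all $y\in G$. By the second line and the Borel--Cantelli lemma, $J(y+t)\setminus I_\alpha$ is finite for $\nu$-almost all $y$.
\end{proof}

For a countable set $D\subset X\setminus\{\theta\}$, call $S\subset X$ \emph{$D$-free} if $(S-S)\cap D=\emptyset$. We shall use the following fact.
\begin{itemize}
\item[$(*)$] If $G'\subset X$ is a dense $G_\delta$-set, then comeager many $f\in C(2^\w,X)$ have a $D$-free range contained in $G'$.
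\end{itemize}
Indeed, for $d\in D$ and a dense open set $O\subset X$, the conditions $d\notin f(2^\w)-f(2^\w)$ and $f(2^\w)\subset O$ define open sets of maps. These sets are dense, as one sees by perturbing the values of a map with finite range.

\begin{proof}[Proof of Theorem~\ref{t:NF}]
Choose recursively a dense sequence $(d_n)$ with $d_n\notin D_n+D_n$, where $D_n=\{\theta\}\cup\{\pm d_i:i<n\}$. Put $D=\{\pm d_n:n\in\w\}$ and $D^+=D\cup\{\theta\}$.

Every infinite set has an infinite $D$-free subset. By Ramsey's theorem, it suffices to check that a finite set $S$ whose nonzero differences all lie in $D$ has at most six points. If $|S|\ge2$, take the largest $n$ such that $d_n=x-y$ for some $x,y\in S$. For any $z\in S$ the elements $x-z$ and $z-y$ cannot both lie in $D_n$. So $z\in\{x\pm d_n,y\pm d_n\}$, as required.

Put $G'=\bigcap_{d\in D^+}(G-d)$. Let $\Omega$ be the $G_\delta$-set of all sequences $p=(f_i)\in C(2^\w,X)^\w$ for which $S_p=\bigcup_if_i(2^\w)$ is a $D$-free subset of $G'$. Let $\mu_p=\sum_i2^{-i-1}\lambda\circ f_i^{-1}$. Fix a Borel injection $\alpha:\Omega\to2^\w$ and a measure $\kappa\in P(D^+)$ that charges every point of $D^+$. Since $(\mu_p*\kappa)(G)=1$, Lemma~\ref{l:label} shows that the Borel function $t_p=t(\alpha(p),\mu_p*\kappa)$ satisfies
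$$y+t_p+D^+\subset T_{\alpha(p)}\quad\text{for $\mu_p$-almost all }y.$$
Let $A$ be the projection to $X$ of the Borel set
$$E=\{(p,x)\in\Omega\times X:x-t_p\in S_p\text{ and }x+D^+\subset T_{\alpha(p)}\}.$$
The projection is injective on $E$, so $A$ is Borel by the Lusin--Souslin theorem \cite[15.1]{K}. Moreover, $\mu_p(A-t_p)=1$ for all $p\in\Omega$.
\smallskip

1. Suppose that $(p,x)\in E$ and $(p',x+d)\in E$ with $d\in D$. Then $x+d\in T_{\alpha(p)}\cap T_{\alpha(p')}$, so $p=p'$. This gives $d\in S_p-S_p$, which is impossible. Hence $A-A$ misses the dense set $D$.
\smallskip

2. An infinite set contains a countably infinite $D$-free set. By the Baire theorem, some translate $S$ of the latter lies in $G'$. Then $S=S_p$ for a sequence $p\in\Omega$ of constant maps. All points of $S$ are atoms of $\mu_p$, so $S+t_p\subset A$.
\smallskip

3. By $(*)$, for comeager many $f$ the sequence $p=(f,f,\dots)$ belongs to $\Omega$, and then $\lambda(f^{-1}(A-t_p))=1$.
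\smallskip

A map from $\w+1$ to $X$ has infinite range or an infinite fiber, so 2) implies $A\notin\NF$. By 3), $A\notin\GHN$.
\end{proof}

\begin{theorem}\label{t:GHM}
Let $\I$ be a semi-ideal on $2^\w$ with $2^\w\notin\I$. If a Polish group $X$ is not locally compact, then $\GHI$ does not have the Steinhaus property on $X$. In particular, $\GHM$ has the Steinhaus property exactly on locally compact Polish groups.
\end{theorem}

\begin{proof}
Let $D$ be the range of a sequence of nonzero points converging to $\theta$, and put $C=D\cup\{\theta\}$. By a result of Elekes and Vidny\'anszky \cite[Proposition 3.5]{EV} (see \cite[Lemma 13.7]{BGJS}), for any nonempty compact $C\subset X$ there is a Borel map $t:\K(X)\to X$ such that the sets $K-C+t(K)$, $K\in\K(X)$, are pairwise disjoint. Let $A$ be the union of the sets $K+t(K)$ over all $D$-free $K\in\K(X)$. It is Borel by the Lusin--Souslin theorem.

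If $x\in K+t(K)$ and $x-d\in K'+t(K')$ for some $d\in D$, then disjointness gives $K=K'$, and so $K$ is not $D$-free. Hence $A-A$ misses $D$. By $(*)$, for comeager many $f$ a translate of $f(2^\w)$ lies in $A$. So $A\notin\GHI$.

In a locally compact group $\GHM$ is the ideal of meager sets \cite[Remark 16.16]{BGJS}, and the Piccard--Pettis theorem applies.
\end{proof}

\section{$\sigma$-ideals generated by closed Haar-$\I$ sets}\label{s:sigma}

In this section we answer \cite[Problem 15.12]{BGJS}. The Baire category argument follows the pattern of \cite[Example 8.1]{BGJS}, which gives a stronger example in the group $\IZ^\w$. The construction below also works in locally compact groups, for which the problem was posed.

\begin{theorem}\label{t:sigma}
Every non-discrete Polish group $X$ contains a $G_\delta$-set $S$ such that
\begin{enumerate}
\item[\textup{1)}] $S-S$ is meager;
\item[\textup{2)}] $S\notin\sigma\overline\HI$ whenever $\I$ is a semi-ideal of countable subsets of $2^\w$, or a semi-ideal of finite subsets of an infinite compact metrizable space.
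\end{enumerate}
For these $\I$, neither $\sigma\overline\HI$ nor $\sigma\overline\GHI$ has the weak Steinhaus property on $X$.
\end{theorem}

Call $C\subset X$ \emph{rich} if each infinite compact set meets some translate of $C$ in an infinite set, and each uncountable compact set meets some translate of $C$ in an uncountable set. A map with an infinite (uncountable) domain has an infinite (uncountable) range or fiber. So a rich set is not Haar-$\I$ for any $\I$ as in the theorem.

\begin{lemma}\label{l:rich}
To each $\alpha\in2^\w$ and each nonempty open set $U\subset X$ one can assign a closed rich set $C(\alpha,U)\subset U$ so that
$$\dist\big(z_k,\,C(\alpha,U)-C(\beta,V)\big)>0$$
for all $k$, $U$, $V$ and all $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
For $l\ge1$ let $\Lambda_l$ be the set of integers in $[2^{l^2},2^{(l+1)^2})$, and put $\eta_l=r_{2^{(l+1)^2}}$. Then $|\Lambda_l\cap I_\alpha|=2l+1$, and $\eta_l\le r_{j+1}$ for $j\in\Lambda_l$. Choose $x_0\in U$ and $m\ge2$ such that $x_0+\IB(3r)\subset U$, where $r=r_{\min\Lambda_m}$. Let $C(\alpha,U)$ be the closed set of all $x\in x_0+\IB(3r)$ such that for every $l\ge m$:
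\begin{enumerate}
\item[(i)] $\dist(x,N_j)\le3r_{j+1}$ for some $j\in\Lambda_l\cap I_\alpha$;
\item[(ii)] $\dist(x+z_k,N_j)\ge4r_{j+1}$ for all $j\in\Lambda_l\setminus I_\alpha$ and $k\le j$.
\end{enumerate}

Let $\alpha\ne\beta$ and $k$ be given. Take $l$ so large that (i) and (ii) apply to both sets, $\Lambda_l\cap I_\alpha\cap I_\beta=\emptyset$, and $\min\Lambda_l\ge k$. For $x\in C(\alpha,U)$ and $x'\in C(\beta,V)$, condition (i) for $x$ and condition (ii) for $x'$ give $\|x-x'-z_k\|\ge\eta_l$.

We turn to richness. An infinite (uncountable) compact set has an infinite (uncountable) subset $L$ of diameter at most $r$ which, for every $l\ge1$, can be covered by $l$ closed balls of radius $\eta_l$. In the first case take a sequence whose $i$th term is within $\eta_i$ of its limit. In the second case take a Cantor scheme whose sets of level $i$ have diameter at most $\eta_{2^{i+1}}$. After a translation, $L\subset\IB(r)$.

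Put $s_j=x_0$ for $j<\min\Lambda_m$. For $l\ge m$ let $c_1,\dots,c_l$ be the centers of balls of radius $\eta_l$ covering $L$. We choose $s_j\in s_{j-1}+\IB(r_j)$ successively for $j\in\Lambda_l$. If $j\in I_\alpha$, arrange that $c_i+s_j\in N_j$ for one index $i$, and let every $i\le l$ be used at least once in this way. If $j\notin I_\alpha$, arrange that
$$\dist(c_i+z_k+s_j,N_j)\ge7r_{j+1}\quad\text{for all $i\le l$ and $k\le j$}.$$
This is possible by Lemma~\ref{l:nets}(2), since $l(j+1)<2^j$. The limit $t=\lim_js_j$ lies within $2r$ of $x_0$, and \eqref{eq:steer} gives $L+t\subset C(\alpha,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sigma}]
Fix distinct points $\alpha_n\in2^\w$. Let $(U_n)_{n\in\w}$ list a base of nonempty open sets of $X$, each infinitely often. Put $W_{-1}=X$. Given a nonempty open set $W_{n-1}$, choose a nonempty open set $V_n\subset W_{n-1}$ of diameter at most $2^{-n}$, with $V_n\subset U_n$ if $U_n$ meets $W_{n-1}$. Put $C_n=C(\alpha_n,V_n)$. Choose a positive $\e_n\le2^{-n}$ such that
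$$\dist(z_n,C_i-C_j)\ge3\e_n\quad\text{for all distinct }i,j\le n,$$
and let $W_n=\{x\in W_{n-1}:\dist(x,C_0\cup\dots\cup C_n)<\e_n\}$. Every $W_n$ contains all the sets $C_i$. These sets are pairwise disjoint because $z_0=\theta$.

Let $F$ be the closure of $\bigcup_iC_i$, and put $S=F\setminus\bigcup_iC_i$.
\smallskip

1. Let $x,y$ be distinct points of $S$. For each $n$ we have $x,y\in\overline{W_n}$, so there are $i_n,k_n\le n$ with $\dist(x,C_{i_n})\le\e_n$ and $\dist(y,C_{k_n})\le\e_n$. As $x$ lies in none of the closed sets $C_i$, we have $i_n\to\infty$. The equality $i_n=k_n$ implies $\|x-y\|\le2\e_n+2^{-i_n}$, so it fails for large $n$. Therefore $\|x-y-z_n\|\ge\e_n$ for all large $n$. Thus $(S-S)\setminus\{\theta\}$ misses the dense $G_\delta$-set $\{z:\|z-z_n\|<\e_n\text{ for infinitely many }n\}$.
\smallskip

2. A basic open set that meets $F$ meets every $W_n$, and hence contains infinitely many of the sets $C_n$. In particular, each $C_i$ is nowhere dense in $F$. Suppose that $S$ is covered by countably many closed sets. By the Baire theorem in $F$, one of them contains a nonempty relatively open subset of $F$, and therefore contains some $C_n$. This closed set is rich, so it is not Haar-$\I$.
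\smallskip

The last assertion follows because $\GHI\subset\HI$.
\end{proof}

\section{Steinhaus properties of the remaining semi-ideals}\label{s:table}

The table below lists the families that carry a question mark in the tables of \cite[Section 21]{BGJS}. Every entry holds in each non-discrete Polish group of the indicated kind. The positive weak Steinhaus entries are due to \cite[Corollary 15.11]{BGJS} and, for $\GHN$, to \cite{Dod}.

In the last row $\I$ is as in Theorem~\ref{t:sigma}. Some restriction on $\I$ is needed there. For $\I=\sigma\overline\N$ and a locally compact group, $\sigma\overline\HI$ is generated by the closed sets of Haar measure zero, and it has the weak Steinhaus property by \cite[Corollary 3.7]{BGJS}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Family&Group&Steinhaus&weak Steinhaus\\
\hline
$\NF$&arbitrary&No [\ref{t:NF}]&Yes\\
$\GHN$&arbitrary&No [\ref{t:NF}]&Yes\\
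$\GHM$&locally compact&Yes&Yes\\
$\GHM$&not locally compact&No [\ref{t:GHM}]&Yes\\
$\sigma\overline\HI$, $\sigma\overline\GHI$&arbitrary&No [\ref{t:sigma}]&No [\ref{t:sigma}]\\
\hline
\end{tabular}
\vskip5pt
\caption{Difference sets in non-discrete Polish groups}
\end{table}

\end{document}
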